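\documentclass[aps,amsmath,amssymb,prl,twocolumn]{revtex4}
\usepackage{bm}

\newcommand{\etal}{{\textit{et al.}}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\spin}{\textrm{s}}
\newcommand{\charge}{\textrm{c}}
\newcommand{\grad}{{\bm \nabla}}
\newcommand{\Ks}{K_\spin}
\newcommand{\Kc}{K_\charge}
\newcommand{\TI}{T_\textrm{I}}
\newcommand{\yv}{y_\textrm{v}}
\newcommand{\yl}{y_\textrm{l}}
\newcommand{\yd}{y_\textrm{d}}

\begin{document}

\title{Non-universal multicritical melting of anisotropic stripe phases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine how the correlation lengths diverge along the boundary
  of a two-dimensional stripe phase with arbitrary spin and charge
  stiffness tensors.  Where two kinds of topological defects are
  marginal, the accepted law $\ln\xi\propto t^{-\nu}$ with $\nu=2/5$
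  holds only if spin and charge have exactly the same anisotropy.  In
  general $1/\nu$ is the largest root of a cubic equation whose
  coefficients involve elliptic integrals, and $\nu$ varies
  continuously between $2/5$ and $2/(\sqrt{79}-3)\approx0.340$.  Any
  mismatch also splits the correlation length into two.  At the points
  where three phases meet we find $\nu=3/2$ for every anisotropy,
  together with a universal amplitude relation.
\end{abstract}

\maketitle

Doped antiferromagnets often develop stripes, in which a
charge-density wave is locked to a spin-density wave of twice the
period \cite{Tranquada+95}.  In a single layer with planar spins this
order melts through three kinds of topological defects: spin vortices,
charge loops (double dislocations), and single dislocations bound to
half a vortex \cite{Zaanen+01}.  Equivalent defects control the
melting of pair-density waves \cite{Agterberg+08,Berg+09} and of polar
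condensates \cite{Podolsky+09}.

Kr\"uger and Scheidl \cite{Kruger+02} derived the
renormalization-group (RG) flow of these defects for isotropic
elasticity.  They found a stripe phase I with quasi-long-ranged charge
order (CO), spin order (SO), and collinear order (LO).  Phase II keeps
only CO, phase III only LO, and phase IV none.  At a reduced distance
$t=(T-\TI)/\TI$ above the boundary of phase I they obtained
$\ln\xi\propto t^{-\nu}$ with the Kosterlitz-Thouless (KT) value
$\nu=\frac12$ \cite{Kosterlitz74}.  The exceptions are two points
$P_{1,2}$ where two kinds of defects are marginal.  There they found
Nelson's value $\nu=\frac25$ \cite{Nelson78}, and an enlarged SU(3)
symmetry was later attributed to these points \cite{Berg+09}.
Podolsky {\etal} \cite{Podolsky+09} showed that the direct transition
I/IV continues beyond $P_{1,2}$ as a ``cascade'' with two diverging
lengths, and ends only at triple points which we call $R_{1,2}$.
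Recently Golic {\etal} \cite{Golic+26} analyzed the crossover around a
point of type $P$ in an isotropic flow without defect recombination.

Stripes, however, single out a direction, and nothing forces spin and
charge to have the same anisotropy.  A change of coordinates removes
only one of the two anisotropies.  Both appear in the Hamiltonian of
Ref.~\cite{Berg+09}, and Zhong and Zhou \cite{Zhong+26} have derived
the corresponding flow equations for superconducting bilayers and
applied them to ordinary KT lines.  To our knowledge the exponent has
been calculated neither at $P_{1,2}$ with anisotropy nor at $R_{1,2}$.
The closest precedent is the triangular vector Coulomb gas of Young
\cite{Young79}, where $\nu$ depends on the strength of angular forces.
These forces involve a gradient coupling between the two field
components, which spin symmetry forbids in stripes.

In this Letter we solve both problems analytically within the
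Coulomb-gas RG.  Let $\hat K_\spin$ and $\hat K_\charge$ be the
renormalized stiffness tensors at the transition, and let
$\gamma^2\ge1$ be the ratio of the two eigenvalues of $\hat
K_\charge^{-1}\hat K_\spin$.  We define
\begin{equation}
  b=\frac{\mathsf K(k)}{\gamma\,\mathsf E(k)},\qquad
  \lambda=\frac{5}{1+9b},
  \label{lambda}
\end{equation}
with the complete elliptic integrals $\mathsf K,\mathsf E$ of modulus
$k=\sqrt{1-\gamma^{-2}}$.  At $P_{1,2}$ we find $\nu=1/\mu_1$, where
$\mu_1$ is the largest zero of
\begin{equation}
  \chi(\mu)=(\mu-2)(\mu^2-\mu-\tfrac52)+\lambda(\mu^2-4\mu+\tfrac52).
  \label{cubic}
\end{equation}
This exponent decreases strictly with $\gamma$ and takes all values in
the range
\begin{equation}
  \frac{2}{\sqrt{79}-3}<\nu\le\frac25 .
  \label{range}
\end{equation}
The known value belongs to $\gamma=1$ alone.  For $\gamma>1$ there are
two lengths $\xi_1\ll\xi_2$, with $\xi_2/\xi_1\propto t^{-\nu/2}$.  At
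$R_{1,2}$ the larger length diverges with $\nu=\frac32$ for all
$\gamma$, including the isotropic model.  Table~\ref{tab} collects the
results.

\begin{table}[ht]
  \begin{tabular}{l||c|c|c}
    & $\pi\Ks$ & $\nu$ & $\xi_2$
    \\ \hline\hline
    $P_1P_2$ & $(2,6)$ & $\frac12$ & $\propto\xi_1$
    \\ \hline
    $P_2$ & $6$ & $1/\mu_1(\gamma)$ &
    $\propto\xi_1(\ln\xi_1)^{1/2}$ for $\gamma>1$
    \\ \hline
    $P_2R_2$ & $(6,8)$ & $\frac12$ &
    $\propto(\xi_1/\ln^2\xi_1)^{2/(8-\pi\Ks)}$
    \\ \hline
    $R_2$ & $8$ & $\frac32$ & $\ln\xi_2\propto\ln^3\xi_1$
    \\ \hline
    I/III & $(8,\infty)$ & $\frac12$ & $\infty$
  \end{tabular}
  \caption{Exponent $\nu$ of the largest finite correlation length
    along the boundary of phase I, with lengths in units of the
    cutoff.  In the last four rows $2\pi\Kc=1$.  CO and SO decay over
    $\xi_1$, and LO over $\xi_2$.  On the side of $P_1$ and $R_1$ the
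    roles of CO and LO are exchanged.  The values $\nu=\frac12$ and
    the power of $\xi_1$ on $P_2R_2$ are known
    \cite{Kruger+02,Podolsky+09}.}
  \label{tab}
\end{table}

We describe the stripes by their displacement $u$ and the planar spins
by an angle $\phi$.  Spin reflection $\phi\to-\phi$ excludes terms
bilinear in $\grad\phi$ and $\grad u$.  For stripe spacing $a$, the
most general harmonic energy is therefore
\begin{equation}
  \frac HT=\frac12\int \di^2r\Big\{\grad\phi\cdot\hat K_\spin\grad\phi
  +\Big(\frac{2\pi}a\Big)^2\grad u\cdot\hat K_\charge\grad u\Big\}.
  \label{H}
\end{equation}
For $\alpha=\spin,\charge$ we put $K_\alpha=(\det\hat
K_\alpha)^{1/2}$.  The correlation functions $S_\rho$ of the charge
density, $C_\parallel$ of the collinearity, and $S_\sigma$ of the
spins \cite{Kruger+02} are those of $e^{2\pi iu/a}$, $e^{2i\phi}$, and
$e^{i(\phi\pm\pi u/a)}$, apart from oscillating factors.  They decay
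with the exponents
\begin{equation}
  \eta_\rho=\frac1{2\pi\Kc},\quad \eta_\parallel=\frac2{\pi\Ks},\quad
  \eta_\sigma=\frac{\eta_\rho+\eta_\parallel}4 .
  \label{eta}
\end{equation}

The defects carry charges $m=(m_\spin,m_\charge)$.  These are
$(\pm1,0)$ for vortices, $(0,\pm2)$ for loops, and
$(\pm\frac12,\pm1)$ for dislocations, with fugacities $\yv$, $\yl$,
and $\yd$.  In sector $\alpha$ a separation $\br=r\bn$, $|\bn|=1$, has
the effective length $rf_\alpha(\bn)$, where
$f_\alpha^2=K_\alpha\,\bn\cdot\hat K_\alpha^{-1}\bn$.  A defect creates
the potential $\psi_\alpha=-2\pi K_\alpha m_\alpha\ln(rf_\alpha/a)$,
which solves $-\grad\cdot\hat
D_\alpha\grad\psi_\alpha=4\pi^2m_\alpha\delta(\br)$ with the
dielectric tensor $\hat D_\alpha=\hat K_\alpha/K_\alpha^2$.  Two
defects at the cutoff distance thus have the direction-dependent
weight
\begin{equation}
  W_{m,m'}(\bn)=\prod_\alpha f_\alpha(\bn)^{2\pi K_\alpha m_\alpha m'_\alpha}.
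\end{equation}

We now increase the cutoff by a factor $e^{\di l}$
\cite{Kosterlitz74,Nelson78,Zhong+26}.  Each type of neutral pair
$\{m,-m\}$ in the eliminated shell adds to $\hat D_\alpha$ its
polarizability times $4\pi^2$, that is
$8\pi^3m_\alpha^2y_m^2\,\overline{\bn\otimes\bn\,W_{m,-m}}\,\di l$.
The bar denotes the average over directions.  Mixed spin-charge
polarizabilities cancel between the two types of dislocation pairs.
Pairs which are not neutral recombine into a single defect.  Since
$K_\alpha^{-1}=(\det\hat D_\alpha)^{1/2}$ changes by
$\mathrm{tr}(\hat D_\alpha^{-1}\di\hat D_\alpha)/2K_\alpha$, we obtain
\begin{subequations}
\label{flow}
\begin{align}
  \frac{\di K_\alpha^{-1}}{\di l}&=2\pi^3\sum_m m_\alpha^2\,
  \overline{f_\alpha^2W_{m,-m}}\;y_m^2,
  \\
  \frac{\di y_m}{\di l}&=\Big(2-\pi\sum_\alpha K_\alpha m_\alpha^2\Big)y_m
  \nonumber\\
  &\quad+\pi\sum_{m'+m''=m}\overline{W_{m',m''}}\;y_{m'}y_{m''}.
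\end{align}
\end{subequations}
The sums run over all signed charges and all ordered pairs.  For
$f_\alpha=1$ these are the equations of Ref.~\cite{Kruger+02}.  The
exchange $\hat K_\spin\leftrightarrow4\hat K_\charge$,
$\yv\leftrightarrow\yl$ is a symmetry which preserves $\gamma$, so it
suffices to treat $P_2$ and $R_2$.

At $P_2$ one has $\Kc=1/2\pi$ and $\Ks=6/\pi$.  Loops and dislocations
are marginal, while all other defects are irrelevant and act back only
at third or higher order.  We choose area-preserving coordinates in
which the fixed-point tensors give $f_\charge=1$ and
$f_\spin^2=\gamma^{-1}\cos^2\theta+\gamma\sin^2\theta$.  Every pair
containing a loop then has $W=1$.  A neutral pair of dislocations, and
also a pair which recombines into a loop, has $W=f_\spin^{-3}$.  Only
two averages occur,
\begin{equation}
  A=\overline{f_\spin^{-3}}=\frac{2\sqrt\gamma}\pi\,\mathsf E(k),\qquad
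  B=\overline{f_\spin^{-1}}=\frac{2\,\mathsf K(k)}{\pi\sqrt\gamma}.
\end{equation}
The first enters the recombination into loops and the screening of
$\Kc$, the second the screening of $\Ks$.  Both are coefficients of
logarithmically divergent integrals and hence independent of the shape
of the cutoff.  Their ratio $B/A$ is the parameter $b$ of
Eq.~(\ref{lambda}).  With $\varepsilon=\mathsf E/\mathsf K$, the
standard derivatives of $\mathsf K$ and $\mathsf E$ give
\begin{equation}
  \frac{\di\ln b}{\di k}=
  \frac{(\varepsilon-1)(\gamma^2\varepsilon-1)}{k\varepsilon}<0,
\end{equation}
because $\gamma^{-2}<\varepsilon<1$.  As $\gamma$ grows from 1 to
$\infty$, $b$ therefore falls from 1 to 0, and $\lambda$ rises from
$\frac12$ to 5.

In terms of $x_1=2-4\pi\Kc$, $x_2=2-\pi\Kc-\pi\Ks/4$, $z_1=2\pi\yl$,
and $z_2=2\pi\sqrt A\,\yd$, the flow near $P_2$ reads
\begin{subequations}
\label{red}
\begin{align}
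  \frac{\di x_1}{\di l}&=4z_1^2+2z_2^2, &
  \frac{\di z_1}{\di l}&=x_1z_1+z_2^2,
  \\
  \frac{\di x_2}{\di l}&=z_1^2+c\,z_2^2, &
  \frac{\di z_2}{\di l}&=(x_2+z_1)z_2,
\end{align}
\end{subequations}
up to terms of third order in $g=(x_1,x_2,z_1,z_2)$.  The anisotropy
survives in the single coefficient $c=(1+9b)/2=5/(2\lambda)$, with
$\frac12<c\le5$.  Equations (\ref{red}) form a gradient flow, $\di
g/\di l=\nabla F$, with
\begin{equation}
  F=\tfrac12x_1z_1^2+(x_2+z_1)z_2^2 .
\end{equation}
The gradient refers to the norm $\|g\|^2=x\cdot
M^{-1}x+z_1^2+2z_2^2$, where
$M=\left(\begin{smallmatrix}8&2\\2&c\end{smallmatrix}\right)$ is
positive definite since $\det M=36b$.

For $\gamma=1$ one can restrict the flow to the invariant plane
$x_1=x_2$, $z_1=z_2$ \cite{Kruger+02}.  For $\gamma>1$ this plane is
not invariant, and we first have to find out how $P_2$ is approached.
Consider any trajectory with $z_1,z_2>0$ and $g\to0$.  Put
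$Y=z_1^2+2z_2^2$ and $N(l)=\int_l^\infty Y\di l'$.  Integration of
Eqs.~(\ref{red}) shows that $-x_1$ and $-x_2$ lie between $N/4$ and
$4N$.  From $\di Y/\di l=2x_1z_1^2+4x_2z_2^2+6z_1z_2^2$ and $\di N/\di
l=-Y$ it follows that
\begin{equation}
  \frac N2-3\sqrt Y\le\frac{\di Y}{\di N}\le8N .
\end{equation}
Since $Y=0$ at $N=0$, the upper bound gives $Y\le4N^2$.  By the lower
bound, $Y-N^2/100$ has a positive derivative with respect to $N$
wherever it is not positive.  It could then not tend to zero for
$N\to0$.  Hence $Y>N^2/100$, so that $N=O(1/l)$ and $g=O(1/l)$.
Higher-order terms change only the constants in these estimates.

The estimates also show that the mismatch is not renormalized away.
Beyond scale $l$ the tensors $\hat D_\alpha$ change by $O(N)$.  For
small bare fugacities $\gamma$ thus differs from its bare value only
by a term of the order of these fugacities, and every $\gamma\ge1$
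occurs.  The remaining drift of the tensors contributes to
Eqs.~(\ref{red}) at third order.

To extract exponents we use the scale invariance of quadratic flow
equations, following the idea of Itoi and Mukaida \cite{Itoi+99}.  The
bounded variables $G=lg=(X_1,X_2,Z_1,Z_2)$ obey
\begin{equation}
  \frac{\di G}{\di s}=\nabla\Big[\tfrac12\|G\|^2+F(G)\Big],
  \qquad s=\ln l .
  \label{G}
\end{equation}
The omitted terms are $O(e^{-s})$ and cannot change any exponent.  A
bounded gradient flow with isolated fixed points converges to one of
them.  At a fixed point $X_1=-4Z_1^2-2Z_2^2$ and
$X_2=-Z_1^2-cZ_2^2$, and the other two conditions factorize,
\begin{align*}
  (1-2Z_1)\,[Z_1(1+2Z_1)+Z_2^2]&=0,\\
  Z_2\,(1+X_2+Z_1)&=0 .
\end{align*}
The solutions with $Z_2=0$ and $Z_1=0$ or $\frac12$ cannot be
approached with $Z_2>0$, because $\di\ln Z_2/\di s$ would tend to $1$
or $\frac54$.  Consequently every trajectory ending at $P_2$ has the
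same limit $G^*$,
\begin{equation}
  X_1=-1-\lambda,\quad X_2=-\tfrac32,\quad Z_1=\tfrac12,\quad
  Z_2^2=\tfrac\lambda2 .
  \label{ray}
\end{equation}

In the variables $(X_1,X_2,Z_1,\ln Z_2)$, the linearization of
Eq.~(\ref{G}) at $G^*$ is
\begin{equation}
  L=\begin{pmatrix}
    1&0&4&2\lambda\\
    0&1&1&5/2\\
    1/2&0&-\lambda&\lambda\\
    0&1&1&0
  \end{pmatrix},
\end{equation}
and $\det(\mu-L)=(\mu+1)\chi(\mu)$ with $\chi$ from Eq.~(\ref{cubic}).
The eigenvalue $-1$ represents a shift of $l$.  Since $\chi(0)>0$,
$\chi(1)=(5-\lambda)/2>0$, and $\chi(2)=-3\lambda/2<0$, the others
satisfy
\begin{equation}
  \mu_3<0,\qquad 1<\mu_2<2<\mu_1 .
\end{equation}
There are two unstable directions, as required for a point in a
two-parameter phase diagram.

It remains to show that $\mu_1$ governs the correlation length.  For
positive fugacities all off-diagonal elements of the Jacobian of
Eq.~(\ref{G}) are non-negative.  A perturbation with positive
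components therefore stays positive.  By the Perron-Frobenius theorem,
the left and right eigenvectors of the irreducible matrix $L$ for
$\mu_1$ are positive as well.  For small bare fugacities, heating
raises all four components of $g$.  The projection of the resulting
perturbation on the left eigenvector is then comparable to its norm.
Its growth rate is thus $\mu_1+O(\|G-G^*\|)$, with an error that is
integrable in $s$.  The projection is consequently proportional to
$t\,l^{\mu_1}$, with a positive coefficient.  For larger bare
fugacities we assume, as usual, a generic path for which this
coefficient does not vanish.  On the scale $l\sim|t|^{-1/\mu_1}$ the
other modes are negligible.  For $t\to0^\pm$ the flow thus follows one
of two limiting trajectories, which leave $G^*$ with all components
increasing or all decreasing, and $t$ enters only through
$l\,|t|^{1/\mu_1}$.

For $t>0$ every component of $G$ exceeds that of $G^*$.  If the
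solution existed for all $l$, Eq.~(\ref{ray}) would imply
\begin{equation}
  x_1(\infty)=x_1(l)+\int_l^\infty(4z_1^2+2z_2^2)\,\di l'>0 .
\end{equation}
Once $x_1>0$, however, $\zeta=\min(x_1,2z_1)$ obeys $\di\zeta/\di
l\ge\zeta^2$ and diverges.  The flow therefore reaches strong coupling
at a finite scale
\begin{equation}
  l_1=\ln(\xi_1/a)\propto t^{-1/\mu_1},
\end{equation}
which establishes $\nu=1/\mu_1$.  For $t<0$ the inequality is
reversed, for $x_2$ as well as $x_1$.  The flow then ends in phase I
with $x_{1,2}(\infty)\propto-|t|^\nu$, so that the same exponent
describes the cusp of the renormalized stiffness.

Both terms of $\chi$ are positive for $\mu>2+\sqrt{3/2}$.  Hence
$\mu_1$ lies between 2 and this value, where
$\partial\chi/\partial\lambda<0$.  As $\chi'(\mu_1)>0$, the root
$\mu_1$ increases strictly with $\lambda$.  At the two ends of the
range,
\begin{align*}
  \chi&=(\mu-\tfrac52)(\mu^2-\tfrac52) &&(\lambda=\tfrac12),\\
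  \chi&=(\mu-1)(\mu^2+3\mu-\tfrac{35}2) &&(\lambda=5),
\end{align*}
which gives Eq.~(\ref{range}) and recovers $\nu=\frac25$ for
$\gamma=1$.  For a weak mismatch $b\simeq1-\frac14\ln^2\gamma$ and
$\nu\simeq\frac25-\frac3{500}\ln^2\gamma$.

The anisotropy also changes the correlations at $T=\TI$.
Equation (\ref{ray}) means that
\begin{equation}
  2\pi\Kc(l)\simeq1+\frac{1+\lambda}{2l},\qquad
  \frac{\pi\Ks(l)}6\simeq1+\frac{5-\lambda}{6l}.
  \label{Kl}
\end{equation}
Integrating the running exponents (\ref{eta}) up to $l=\ln r$ yields,
in any fixed direction,
\begin{align}
  S_\rho&\sim r^{-1}(\ln r)^{(1+\lambda)/2},\nonumber\\
  C_\parallel&\sim r^{-1/3}(\ln r)^{(5-\lambda)/18},\label{logs}\\
  S_\sigma&\sim r^{-1/3}(\ln r)^{(7+4\lambda)/36}.\nonumber
\end{align}

We next ask which defects proliferate at $l_1$.  The direction
$g/\|g\|$ follows the gradient flow of $F$ on the unit sphere, in the
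time $\int\|g\|\di l$.  In a runaway this time diverges, and $F$
becomes positive because $\di\|g\|^2/\di l=6F$.  The direction hence
converges to that of a nonzero solution of $h=\nabla F(h)$.  We denote
the two fugacity components of $h$ by $p$ and $q$.  Eliminating the
other two gives $q^2=p(1-2p)$ and, unless $q=0$, also $p^2+cq^2+p=1$.
Together these imply
\begin{equation}
  (3p-1)^2+(5-c)\,q^2=0 .
\end{equation}
For $\gamma=1$ there is the solution $p=q=\frac13$, on which loops and
dislocations unbind together.  Any mismatch makes $c<5$ and destroys
it, leaving only $h=(1,\frac14,\frac12,0)$.  Along this direction
$\di\ln z_2/\di\ln z_1=\frac34$, with corrections that decay as a
power of $l_1z_1$.  The runaway starts from $z_1,z_2\sim1/l_1$.  When
$z_1$ reaches unity, the dislocations are therefore still dilute,
\begin{equation}
  z_2(l_1)\propto l_1^{-1/4}.
  \label{dilute}
\end{equation}

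To pass beyond $l_1$ we use the two-step matching of Podolsky {\etal}
\cite{Podolsky+09}.  Its only non-perturbative input is the standard
property that an unbound scalar Coulomb gas screens.  The plasma of
loops destroys CO and SO on the scale $\xi_1$, and it screens the
charge component of a dislocation at a finite cost in free energy.  On
larger scales the dislocations form a dilute scalar gas of
half-vortices, with an initial fugacity $z_3/2\pi\propto z_2(l_1)$.
Only one sector is left, so its anisotropy can be scaled away.  With
$x_3=2-\pi\Ks/4$, Eqs.~(\ref{flow}) become
\begin{equation}
  \frac{\di x_3}{\di l}=(2-x_3)^2z_3^2,\qquad
  \frac{\di z_3}{\di l}=x_3z_3 .
  \label{second}
\end{equation}
For initial values $z_3\ll x_3$, the half-vortices proliferate and
destroy LO at $l_2=\ln(\xi_2/a)$, where
\begin{equation}
  l_2=l_1+\frac{\ln(x_3/z_3)+O(1)}{x_3}.
  \label{l2}
\end{equation}
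At $P_2$ one has $x_3=\frac12$, and Eq.~(\ref{dilute}) gives
\begin{equation}
  \xi_2/\xi_1\propto l_1^{1/2}\propto t^{-\nu/2}\qquad(\gamma>1).
\end{equation}

We now follow the boundary $\Kc=1/2\pi$ from $P_2$ to the triple point
$R_2$, where $x_3=0$.  For $x_3<\frac12$ the dislocations are
irrelevant on scales below $l_1$, and the loops follow the KT solution
\begin{equation}
  x_1=-\omega\cot\omega l,\qquad 2z_1=\omega/\sin\omega l .
\end{equation}
Here $\omega^2\propto t$ and $l_1=\pi/\omega+O(1)$.  For $t<0$ one has
$x_1(\infty)=-|\omega|$ instead.  With $x_2=x_3-\frac12+x_1/4$, the
last of Eqs.~(\ref{red}) integrates to
\begin{equation}
  z_2\propto e^{-(\frac12-x_3)l}
  \Big(\frac{\omega}{\sin\omega l}\Big)^{1/4}
  \Big(\frac{\tan(\omega l/2)}{\omega}\Big)^{1/2},
  \label{z2}
\end{equation}
with a prefactor that stays finite and positive for $\omega\to0$.
Thus $z_3\propto l_1e^{-(\frac12-x_3)l_1}$, and Eq.~(\ref{l2}) yields
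\begin{equation}
  l_2=\frac{l_1/2+\ln(x_3/l_1)+O(1)}{x_3}.
  \label{cascade}
\end{equation}
At fixed $x_3>0$ the first term is the cascade law of
Ref.~\cite{Podolsky+09}, and the second gives the logarithmic factor
in Table~\ref{tab}.

At $R_2$ the denominator itself vanishes at the transition.  Up to
$l_1$, the stiffness $\Ks$ is renormalized by an integral over
$z_2^2$, which by Eq.~(\ref{z2}) decays as $e^{-l}$ apart from powers
of $l$.  The integral is dominated by scales on which the flow is
analytic in $t$, and the rest is smaller than any power of $t$.
Therefore $x_3=\kappa t+O(t^2)$, with the same $\kappa$ on both sides
of $\TI$.  For small bare fugacities $\Ks\propto1/T$ gives
$\kappa\simeq2$.  Since $z_3$ is exponentially small in $t^{-1/2}$,
the condition $z_3\ll x_3$ holds on every path with $\kappa>0$.  We
conclude that
\begin{equation}
  \ln\frac{\xi_2}a\simeq\frac{\pi}{2\omega\kappa t}\propto t^{-3/2},
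  \label{threehalves}
\end{equation}
with relative corrections of order $t^{1/2}\ln t$.  The non-universal
factors can be measured inside phase I.  At reduced temperature $-t$,
Eq.~(\ref{eta}) gives $1-\eta_\rho\simeq|\omega|/2$ and
$1-4\eta_\parallel\simeq\kappa t/2$.  Hence
\begin{equation}
  \lim_{t\to0^+}\,[1-\eta_\rho(-t)]\,[1-4\eta_\parallel(-t)]\,
  \ln\frac{\xi_2(t)}a=\frac\pi8 ,
  \label{amplitude}
\end{equation}
independently of anisotropy and core energies.

An even faster divergence occurs next to the line III/IV, which
according to Eqs.~(\ref{second}) lies at $x_3\simeq-2z_3$.  If $R_2$
is approached inside phase IV along the curve $x_3=0$, then
$l_2-l_1\simeq\int_0^\infty\di x/(x^2+4z_3^2)=\pi/(4z_3)$.  This gives
$\ln\xi_2\propto\xi_1^{1/2}/\ln\xi_1$, so that $\xi_2$ is doubly
exponential in $t^{-1/2}$.

Which behavior is realized depends on the ratio of the mean
stiffnesses.  For small fugacities, the points $R_2$, $P_2$, $P_1$,
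and $R_1$ lie at $\Kc/\Ks=\frac1{16}$, $\frac1{12}$, $\frac34$, and
$1$.  In striped cuprates CO persists to higher temperatures than SO
\cite{Tranquada+95}.  If the two transitions of a layer are tuned to
merge, they do so at $R_1$.  The spin correlation length should then
diverge with $\nu=\frac12$, but the charge correlation length with
$\nu=\frac32$.  At a distance $\delta$ from $P_{1,2}$ along the
boundary, the multicritical exponent applies while
$\ln\xi\ll|\delta|^{-1/\mu_2}$.  Its variation with $\gamma$ is slow
and would be hard to measure directly.  The finite-size corrections
(\ref{Kl}) offer a more sensitive test, since the amplitude
$1+\lambda$ changes by a factor of four over the full range and
determines $\nu$ through Eq.~(\ref{cubic}).

In conclusion, the multicritical points of a stripe phase form a
continuous family labeled by the mismatch of the two anisotropies.
The exponent $\frac25$ and the simultaneous unbinding of two kinds of
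defects belong to one end of this family.  The triple points have a
different exponent, $\nu=\frac32$, which is universal.  These results
are asymptotically exact within the Coulomb-gas RG; we have not
attempted a constructive proof for a lattice model.  They depend only
on Eq.~(\ref{H}) and on the defect charges, and so they apply equally
to unidirectional pair-density waves, with charge-$4e$
superconductivity \cite{Berg+09} in the role of LO.

\end{document}
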